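\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\O}{\Omega}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}

\title[Bessel potential spaces and the regional fractional gradient]{An elementary characterization of Bessel potential spaces on Lipschitz domains using the regional fractional gradient}
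\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the theorem of Bellido, Garc\'ia-S\'aez and Sch\"onberger that characterizes Bessel potential spaces on a domain by the regional fractional gradient and a Hardy-type condition at the boundary. The original proof rests on transmission spaces for pseudo-differential operators and on an endpoint commutator estimate. We replace both by pointwise bounds in terms of the Hardy--Littlewood maximal function and one weighted Riesz potential. All parts of the theorem are obtained, including its Poincar\'e--Wirtinger inequality. The argument also extends the theorem from smooth to Lipschitz domains and covers the exponent $p=2/(1+s)$, which was previously excluded.
\end{abstract}

\maketitle

\section{Introduction}

The Bessel potential spaces $H^{s,p}(\R^n)$ go back to Aronszajn and Smith \cite{ArS61} and Calder\'on \cite{Cal61}. On a domain $\O$ they are defined by restriction, so it is natural to ask how to recognize their elements without leaving $\O$. For Lipschitz domains, Rychkov \cite{Ryc99} gave an answer in terms of local means. On the whole space there is a description closer to that of the classical Sobolev spaces: for $s\in(0,1)$ and $p\in(1,\infty)$, a function lies in $H^{s,p}(\R^n)$ exactly when it and its Riesz fractional gradient $D^su$ are $p$-integrable \cite{ShS15,BCCS22}.

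Bellido, Garc\'ia-S\'aez and Sch\"onberger \cite{BGS26} recently found a counterpart of this description on domains. It involves the regional fractional gradient
\[
D^s_\O u(x)=c_{n,s}\int_\O\frac{u(y)-u(x)}{|y-x|^{n+s}}\frac{y-x}{|y-x|}\,dy,\qquad x\in\O,
\]
and the space $\Hcal^{s,p}(\O)$ of all $u\in L^p(\O)$ for which $D^s_\O u$, taken in a weak sense, is $p$-integrable. Their main result \cite[Theorem~3.13]{BGS26} concerns smooth bounded domains and $p\neq2/(1+s)$. With $d$ the distance to $\partial\O$, it states that
\begin{equation}\label{eq:intro1}
u\in H^{s,p}_0(\O)\quad\Longleftrightarrow\quad u\in\Hcal^{s,p}(\O)\ \text{ and }\ u/d^s\in L^p(\O).
\end{equation}
For $sp>1$, it characterizes $H^{s,p}(\O)$ in the same way, with $u/d^s$ replaced by the boundary integral
\begin{equation}\label{eq:intro2}
\int_{\partial\O}\nu(y)\frac{g(y)-u(x)}{|y-x|^{n+s-1}}\,d\sigma(y),
\end{equation}
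where $\nu$ is the inner normal and $g$ turns out to be the trace of $u$. Both statements come with a norm estimate, the second of Poincar\'e--Wirtinger type.

The proof in \cite{BGS26} has two deep ingredients. The integrability of $D^s_\O u$ and of \eqref{eq:intro2} is derived from an endpoint commutator estimate of Li \cite{Li19}. The converse implications and the norm estimates are derived from Grubb's theory of transmission spaces \cite{Gru15}, through regularity and isomorphism theorems for the Riesz potential on $\O$. This second ingredient is responsible for the smoothness assumption and the excluded exponent.

\subsection*{Contributions of the paper}
We prove the whole theorem without either ingredient, for every bounded Lipschitz domain and with no excluded exponent; see Theorem~\ref{th:main}. The estimates at the boundary are pointwise bounds by the maximal operator $M$ and by
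\[
Tf=I_{1-s}\big(d^{s-1}Mf\big),
\]
where $I_{1-s}$ is the Riesz potential. Schur's test shows that $T$ is bounded on $L^p(\R^n)$ when $sp>1$. There are three steps.

First, the commutator of $\Div^s$ with a cut-off at the boundary is bounded by $d^{-s}M$, uniformly in the cut-off. The Hardy condition absorbs exactly this error, which gives the implication from right to left in \eqref{eq:intro1}.

Second, for a smooth function $U$ on $\R^n$, both $D^s_\O U$ and \eqref{eq:intro2} are bounded by $Mf+Tf$ with $f=D^sU$. This takes the place of Li's estimate.

Third, if $F$ is the Riesz potential of a density supported in $\O$, then Kato's inequality gives
\[
|F|\lesssim T(\one_\O F)\quad\text{outside $\O$.}
\]
Hence the $L^p$-norm of $F$ on $\O$ controls its norm on all of $\R^n$. This takes the place of the isomorphism theorem in the proof of the Poincar\'e--Wirtinger inequality.

Several parts of the framework are taken from \cite{BGS26}: the identities \eqref{eq:weak} and \eqref{eq:split}, the subtraction of a function with prescribed trace, and the plan of reaching the Poincar\'e--Wirtinger inequality through $I_{1-s}(\one_\O\nabla u)$, a negative norm of $\nabla u$ and compactness. The tools we put into this framework are classical. That a Hardy condition permits extension by zero is well known for Sobolev and Sobolev--Slobodeckij spaces \cite{KiM97,IhV15}. Pointwise Hardy inequalities are due to Haj\l asz \cite{Haj99} and Kinnunen and Martio \cite{KiM97}. Averaging at the scale $d(x)$ goes back to Gagliardo \cite{Gag57}, and bounds of the type \eqref{eq:rays} are studied in \cite{HMP24}. The bound for $T$ is an inequality of Stein--Weiss type \cite{StW58}, closely related to Strichartz's multiplier theorem \cite{Str67}; see \cite{DILTV19} for general versions. Kato's inequality \cite{Kat72} is used in the pointwise nonlocal form of \cite{CoC03}. The third step can be read as a bound for a fractional Dirichlet problem in the complement of $\O$. Much finer estimates for such problems in bounded Lipschitz domains were obtained in \cite{CFR26} by means of harmonic measure; we do not use them.

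We do not address \cite[Conjecture~1.1]{BGS26}, which asks whether $\Hcal^{s,p}(\O)=H^{s,p}(\O)$.

\subsection*{Outline}
Section~\ref{sec:prelim} lists the standard facts we use and proves three short lemmas. Section~\ref{sec:regional} contains the first two steps and the precise statement of the theorem. The third step is carried out in Section~\ref{sec:extended}, which ends with the proof of the theorem.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\geq1$, $s\in(0,1)$, $p\in(1,\infty)$, $p'=p/(p-1)$ and
\[
\alpha:=1-s.
\]
The set $\O\subset\R^n$ is a bounded Lipschitz domain; in particular, it is connected. We write $\sigma$ for the surface measure on $\partial\O$, $\nu$ for the inner unit normal, and $(u)_\O$ for the mean of $u$ over $\O$. The function $d(x):=\dist(x,\partial\O)$ is defined on all of $\R^n$. Target spaces are omitted from norms. Constants implied by $\lesssim$ depend only on $n,s,p,\O$ and on auxiliary exponents, unless stated otherwise.

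We denote by $Mf$ the Hardy--Littlewood maximal function of $|f|$. The operator $M$ is bounded on $L^q(\R^n)$ for $q>1$, and
\begin{equation}\label{eq:majorant}
\Psi*|f|\leq\|\Psi\|_{L^1(\R^n)}\,Mf\quad\text{for every radially non-increasing $\Psi\geq0$.}
\end{equation}
For these facts and for Mikhlin's multiplier theorem, see \cite[Chapters~I, III and~IV]{Ste70}.

\subsection{Bessel potential spaces and fractional gradients}
For $r\in\R$, let $H^{r,p}(\R^n):=(1-\Delta)^{-r/2}L^p(\R^n)$; this is the dual of $H^{-r,p'}(\R^n)$. The space $H^{s,p}(\O)$ consists of the restrictions to $\O$ of functions in $H^{s,p}(\R^n)$ and carries the quotient norm. The space $H^{s,p}_0(\O)$ consists of the functions in $H^{s,p}(\R^n)$ supported in $\overline\O$. For $u\in L^p(\O)$, the statement $u\in H^{s,p}_0(\O)$ refers to the extension by zero $\one_\O u$.

The Riesz potential is $I_\alpha f:=k*f$ with $k(z):=\gamma_{n,\alpha}^{-1}|z|^{\alpha-n}$. Its inverse is $L:=(-\Delta)^{\alpha/2}$, given by
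\[
Lw(x)=a_{n,\alpha}\int_{\R^n}\frac{w(x)-w(y)}{|x-y|^{n+\alpha}}\,dy .
\]
Here $\gamma_{n,\alpha}$ and $a_{n,\alpha}$ are the usual positive constants. Since $\alpha<1$, the last integral converges absolutely for bounded Lipschitz functions $w$. We have
\begin{equation}\label{eq:inverse}
LI_\alpha\varphi=\varphi\quad\text{for $\varphi\in C_c^\infty(\R^n)$},\qquad I_\alpha Lw=w\quad\text{for Lipschitz $w$ with compact support.}
\end{equation}
For test functions this is seen from the Fourier symbols, and the Lipschitz case follows by mollification.

Let $K(z):=-\nabla k(z)=c_{n,s}\,z|z|^{-n-s-1}$. The Riesz fractional gradient and divergence of test functions are
\[
D^sU(x):=\int_{\R^n}(U(y)-U(x))K(y-x)\,dy,\qquad \Div^s\varphi(x):=\int_{\R^n}(\varphi(y)-\varphi(x))\cdot K(y-x)\,dy,
\]
and an integration by parts gives $D^sU=I_\alpha\nabla U$. We use the following standard facts.
\begin{itemize}
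\item[(F1)] A function $u\in L^p(\R^n)$ lies in $H^{s,p}(\R^n)$ if and only if there is a $D^su\in L^p(\R^n;\R^n)$ with $\int u\Div^s\varphi\,dx=-\int D^su\cdot\varphi\,dx$ for all $\varphi\in C_c^\infty(\R^n;\R^n)$. Moreover, $\|u\|_{L^p(\R^n)}+\|D^su\|_{L^p(\R^n)}$ is an equivalent norm; see \cite[Theorem~1.7]{ShS15} and \cite{BCCS22}.
\item[(F2)] $C_c^\infty(\R^n)$ is dense in $H^{s,p}(\R^n)$, and $C_c^\infty(\O)$ is dense in $H^{s,p}_0(\O)$; see \cite[Section~2]{JeK95}. Multiplication by a test function is bounded on $H^{s,p}(\R^n)$, and $H^{s,p}(\O)$ embeds compactly into $L^p(\O)$.
\item[(F3)] For $sp>1$, restriction to $\partial\O$ extends to a bounded surjective map $\Tr:H^{s,p}(\O)\to W^{s-1/p,p}(\partial\O)$; see \cite[Theorem~3.1]{JeK95}.
\end{itemize}

\subsection{Maximal function estimates}
For $\eps>0$, let $\chi_\eps$ be the standard mollification, at radius $\eps$, of the indicator function of $\{x\in\O: d(x)>2\eps\}$. Then $\chi_\eps\in C_c^\infty(\O)$ and $0\leq\chi_\eps\leq1$. Moreover, $\chi_\eps(x)=1$ if $x\in\O$ and $d(x)\geq3\eps$.

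\begin{lemma}[Cut-off estimate]\label{le:cutoff}
Let $\beta\in(0,1)$ and $f\in L^1_{\rm loc}(\R^n)$. Then, uniformly in $\eps$,
\[
\int_{\R^n}\frac{|\chi_\eps(x)-\chi_\eps(y)|}{|x-y|^{n+\beta}}\,|f(y)|\,dy\lesssim d(x)^{-\beta}Mf(x)\quad\text{for $x\notin\partial\O$.}
\]
\end{lemma}

\begin{proof}
We have $|\nabla\chi_\eps|\lesssim\eps^{-1}\one_{\{d\leq3\eps\}}\lesssim1/d$, and $d\geq d(x)/2$ on $B_{d(x)/2}(x)$. Hence
\[
|\chi_\eps(x)-\chi_\eps(y)|\lesssim\min\{1,|x-y|/d(x)\}\quad\text{for all $y\in\R^n$.}
\]
Now apply \eqref{eq:majorant} to $\Psi(z)=\min\{1,|z|/d(x)\}|z|^{-n-\beta}$, whose integral is $Cd(x)^{-\beta}$.
\end{proof}

\begin{lemma}[Mollification estimate]\label{le:mollify}
Let $U\in C_c^\infty(\R^n)$, $f:=D^sU$, and let $\rho\in C_c^\infty(B_2(0))$ have integral one. Then $v(x,t):=\int_{\R^n}U(x-tz)\rho(z)\,dz$ satisfies
\[
|\nabla_{x,t}v(x,t)|\lesssim t^{-\alpha}Mf(x)\quad\text{and}\quad|U(x)-v(x,t)|\lesssim t^sMf(x)\quad\text{for $x\in\R^n$, $t>0$.}
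\]
The constants depend on $\rho$ only through $\|\rho\|_{C^1}$.
\end{lemma}

\begin{proof}
Write $\psi_t:=t^{-n}\psi(\cdot/t)$. Each first derivative of $v$ is a sum of terms $\psi_t*\partial_jU$ with $\psi=\rho$ or $\psi=-z_j\rho$. By \eqref{eq:inverse} and Fubini's theorem,
\[
\psi_t*\nabla U=L(\psi_t)*I_\alpha\nabla U=t^{-\alpha}(L\psi)_t*f.
\]
Since $|L\psi(z)|\lesssim\|\psi\|_{C^1}(1+|z|)^{-n-\alpha}$, the first bound follows from \eqref{eq:majorant}. Integrating it in $t$, with $v(x,0)=U(x)$, gives the second.
\end{proof}

\begin{lemma}[Weighted Riesz potential]\label{le:T}
If $sp>1$, then $Tf:=I_\alpha(d^{-\alpha}Mf)$ satisfies $\|Tf\|_{L^p(\R^n)}\lesssim\|f\|_{L^p(\R^n)}$.
\end{lemma}

\begin{proof}
Let $\alpha<\beta<1$. As $\partial\O$ is Lipschitz, $|B_r(x)\cap\{d<t\}|\lesssim tr^{n-1}$ for all $x\in\R^n$ and $0<t\leq r$. Therefore $\int_{B_r(x)}d^{-\beta}\,dy\lesssim r^{n-\beta}$. We use this on dyadic annuli around $x$, and use $d\geq d(x)/2$ on $B_{d(x)/2}(x)$, to get
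\begin{equation}\label{eq:schur}
I_\alpha(d^{-\beta})(x)\lesssim d(x)^{\alpha-\beta}+\sum_{j\geq0}\big(2^jd(x)\big)^{\alpha-\beta}\lesssim d(x)^{\alpha-\beta}.
\end{equation}
The condition $sp>1$ says that $\alpha<s(p-1)$. We may thus choose $\theta$ with $\alpha<\theta<\min\{1,s(p-1)\}$, and then $\beta:=\alpha+\theta/(p-1)$ lies in $(\alpha,1)$. For $h\geq0$, H\"older's inequality and \eqref{eq:schur} yield
\[
\big(I_\alpha(d^{-\alpha}h)\big)^p\leq\big(I_\alpha(d^{-\beta})\big)^{p-1}I_\alpha(d^{\theta-\alpha}h^p)\lesssim d^{-\theta}I_\alpha(d^{\theta-\alpha}h^p).
\]
The integral of the right-hand side equals $\int I_\alpha(d^{-\theta})\,d^{\theta-\alpha}h^p\,dx$. By \eqref{eq:schur} with $\theta$ in place of $\beta$, this is at most $C\int h^p\,dx$. Take $h=Mf$.
\end{proof}

\section{The regional gradient and the space $\Hcal^{s,p}(\O)$}\label{sec:regional}

For a Lipschitz function $u$ on $\overline\O$, a field $\varphi\in C_c^\infty(\O;\R^n)$ and $x\in\O$, set
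\[
D^s_\O u(x):=\int_\O(u(y)-u(x))K(y-x)\,dy,\qquad\Div^s_\O\varphi(x):=\mathrm{p.v.}\!\int_\O(\varphi(y)+\varphi(x))\cdot K(y-x)\,dy.
\]
Since $K$ is odd, $\int_\O D^s_\O u\cdot\varphi\,dx=-\int_\O u\Div^s_\O\varphi\,dx$; cf.~\cite{MeS15}. As in \cite{BGS26}, this formula defines the gradient of a general function.

\begin{definition}[Regional space]
A function $u\in L^p(\O)$ belongs to $\Hcal^{s,p}(\O)$ if there is a field $D^s_\O u\in L^p(\O;\R^n)$ such that $\int_\O D^s_\O u\cdot\varphi\,dx=-\int_\O u\Div^s_\O\varphi\,dx$ for all $\varphi\in C_c^\infty(\O;\R^n)$.
\end{definition}

\subsection{Boundary terms}
The oddness of $K=-\nabla k$ and the Gauss--Green theorem give, for $x\in\O$,
\begin{equation}\label{eq:N}
N(x):=\mathrm{p.v.}\!\int_\O K(y-x)\,dy=-\int_{\O^c}K(y-x)\,dy=\int_{\partial\O}k(y-x)\nu(y)\,d\sigma(y).
\end{equation}
Thus $\Div^s_\O\varphi=\Div^s\varphi+\varphi\cdot N$, which is a bounded function, and the identity defining $D^s_\O u$ is equivalent to
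\begin{equation}\label{eq:weak}
\int_\O(D^s_\O u+uN)\cdot\varphi\,dx=-\int_\O u\Div^s\varphi\,dx\quad\text{for all $\varphi\in C_c^\infty(\O;\R^n)$.}
\end{equation}
For $u\in L^p(\O)$ and $g\in L^p(\partial\O)$, let
\[
B(u,g)(x):=\int_{\partial\O}(g(y)-u(x))\,k(y-x)\nu(y)\,d\sigma(y),\qquad x\in\O.
\]
This is \eqref{eq:intro2} divided by $\gamma_{n,\alpha}$. We abbreviate $Bu:=B(u,\Tr u)$ when $u$ has a trace. By \eqref{eq:N},
\begin{equation}\label{eq:Bdiff}
B(u,g)-B(v,g)=(v-u)N.
\end{equation}
Finally, if $u$ is Lipschitz on $\overline\O$, then
\begin{equation}\label{eq:split}
D^s_\O u=G^s_\O u+Bu,\qquad\text{where}\quad G^s_\O u:=I_\alpha(\one_\O\nabla u)|_\O
\end{equation}
is one of the extended fractional gradients of \cite{BGS26}. To see this, apply the Gauss--Green theorem to $y\mapsto(u(y)-u(x))k(y-x)$ on $\O\setminus\overline{B_r(x)}$ and let $r\to0$; the sphere contributes $O(r^\alpha)$.

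\begin{lemma}[Size of $N$]\label{le:N}
In $\O$, we have $|N|\lesssim d^{-s}\lesssim1+|N|$.
\end{lemma}

\begin{proof}
The first bound follows from the integral over $\O^c$ in \eqref{eq:N}. For the second, the Lipschitz property provides $r_0,c>0$ such that each $x_0\in\partial\O$ has a unit vector $e$ with $\nu\cdot e\geq c$ a.e.~on $\partial\O\cap B_{r_0}(x_0)$. We may assume that $d(x)<r_0/2$, and we let $x_0$ be a boundary point nearest to $x$. The set $\partial\O\cap B_{d(x)}(x_0)$ has measure $\gtrsim d(x)^{n-1}$, and $k(\cdot-x)\gtrsim d(x)^{\alpha-n}$ on it. Outside $B_{r_0}(x_0)$, the function $k(\cdot-x)$ is uniformly bounded. The last integral in \eqref{eq:N} therefore gives $N(x)\cdot e\geq c'd(x)^{-s}-C$ with $c'>0$.
\end{proof}

\subsection{Bessel potential spaces and the regional space}
We begin with functions that vanish outside $\O$.

\begin{proposition}[Zero boundary values]\label{prop:zero}
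A function $u\in L^p(\O)$ lies in $H^{s,p}_0(\O)$ if and only if $u\in\Hcal^{s,p}(\O)$ and $u/d^s\in L^p(\O)$. In this case,
\[
\|\one_\O u\|_{H^{s,p}(\R^n)}\lesssim\|u/d^s\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}.
\]
\end{proposition}

\begin{proof}
Let $U\in C_c^\infty(\O)$ and $x\in\O$. The set $B_{2d(x)}(x)\setminus\O$ contains a ball of radius $cd(x)$, with $c>0$ depending only on $\O$. In Lemma~\ref{le:mollify} we can therefore take for $\rho$ a translate of a fixed bump function such that $v(x,d(x))=0$. It follows that $|U(x)|\lesssim d(x)^sM(D^sU)(x)$. By (F1), (F2) and Fatou's lemma, we recover the classical Hardy inequality $\|u/d^s\|_{L^p(\O)}\lesssim\|u\|_{H^{s,p}(\R^n)}$ for $u\in H^{s,p}_0(\O)$. For such $u$, \eqref{eq:weak} holds with $D^s_\O u=D^su-uN$, and this field is $p$-integrable by Lemma~\ref{le:N}.

Conversely, suppose that $A:=\|u/d^s\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}$ is finite, and let $\varphi\in C_c^\infty(\R^n;\R^n)$. By Lemma~\ref{le:cutoff}, for $x\in\O$,
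\[
\big|\Div^s(\chi_\eps\varphi)(x)-\chi_\eps(x)\Div^s\varphi(x)\big|=\Big|\int_{\R^n}(\chi_\eps(y)-\chi_\eps(x))\varphi(y)\cdot K(y-x)\,dy\Big|\lesssim d(x)^{-s}M\varphi(x).
\]
Testing \eqref{eq:weak} with $\chi_\eps\varphi$, we obtain
\[
\Big|\int_\O\chi_\eps u\Div^s\varphi\,dx\Big|\lesssim\int_\O|D^s_\O u+uN|\,|\varphi|\,dx+\int_\O\frac{|u|}{d^s}M\varphi\,dx\lesssim A\|\varphi\|_{L^{p'}(\R^n)}.
\]
Letting $\eps\to0$ shows that $D^s(\one_\O u)$ exists in $L^p(\R^n;\R^n)$ with norm $\lesssim A$. Since $d$ is bounded on $\O$, also $\|u\|_{L^p(\O)}\lesssim A$, and (F1) completes the proof.
\end{proof}

The next estimate deals with non-zero boundary values.

\begin{proposition}[Pointwise bound]\label{prop:pointwise}
Let $U\in C_c^\infty(\R^n)$ and $f:=D^sU$. Then
\[
|D^s_\O U|+|BU|\lesssim Mf+Tf\quad\text{in $\O$.}
\]
\end{proposition}

\begin{proof}
By \eqref{eq:split}, it suffices to bound $G^s_\O U$ and $BU$.

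\textit{Bound for $G^s_\O U$.} The function $f=I_\alpha\nabla U$ is bounded and Lipschitz, and $Lf=\nabla U$. Hence
\[
L(\chi_\eps f)=\chi_\eps\nabla U+R_\eps\quad\text{with}\quad R_\eps(x):=a_{n,\alpha}\int_{\R^n}\frac{\chi_\eps(x)-\chi_\eps(y)}{|x-y|^{n+\alpha}}f(y)\,dy.
\]
Lemma~\ref{le:cutoff} gives $|R_\eps|\lesssim d^{-\alpha}Mf$. Applying $I_\alpha$ and using \eqref{eq:inverse}, we find $|I_\alpha(\chi_\eps\nabla U)|\lesssim|f|+Tf$. As $\eps\to0$, this yields $|G^s_\O U|\lesssim Mf+Tf$.

\textit{Bound for $BU$.} Fix $\rho$ in Lemma~\ref{le:mollify} and set $V(x):=v(x,d(x))$. Then $V$ is Lipschitz on $\R^n$, agrees with $U$ on $\partial\O$, and satisfies
\[
|\nabla V|\lesssim d^{-\alpha}Mf\quad\text{a.e.},\qquad|U-V|\lesssim d^sMf.
\]
Integrating $\nabla V$ along rays from $x\in\O$ and rescaling, we get
\begin{equation}\label{eq:rays}
|D^s_\O V(x)|\lesssim\int_0^1\!\!\int_{\R^n}\frac{|\nabla V(x+tz)|}{|z|^{n+s-1}}\,dz\,dt=\frac1s\int_{\R^n}\frac{|\nabla V(x+z)|}{|z|^{n+s-1}}\,dz\lesssim I_\alpha|\nabla V|(x).
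\end{equation}
Clearly $|G^s_\O V|\leq I_\alpha|\nabla V|$ as well, so \eqref{eq:split} gives $|BV|\lesssim I_\alpha|\nabla V|\lesssim Tf$. By \eqref{eq:Bdiff} and Lemma~\ref{le:N}, we also have $|BU-BV|=|U-V|\,|N|\lesssim Mf$.
\end{proof}

\begin{corollary}\label{cor:bounded}
If $sp>1$, then $H^{s,p}(\O)\subset\Hcal^{s,p}(\O)$ and
\[
\|D^s_\O u\|_{L^p(\O)}+\|Bu\|_{L^p(\O)}\lesssim\|u\|_{H^{s,p}(\O)}\quad\text{for all $u\in H^{s,p}(\O)$.}
\]
\end{corollary}

\begin{proof}
Let $U\in H^{s,p}(\R^n)$ extend $u$, and let $U_j\in C_c^\infty(\R^n)$ converge to $U$. By Proposition~\ref{prop:pointwise}, Lemma~\ref{le:T} and (F1), the sequences $D^s_\O U_j$ and $BU_j$ converge in $L^p(\O;\R^n)$, and their limits have norm $\lesssim\|U\|_{H^{s,p}(\R^n)}$. The first limit is $D^s_\O u$, as one sees by passing to the limit in \eqref{eq:weak}. The second is $Bu$, because $BU_j\to Bu$ in $L^p_{\rm loc}(\O;\R^n)$ by (F3). Now take the infimum over $U$.
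\end{proof}

We can now state the main result. For smooth $\O$ and $p\neq2/(1+s)$, it is \cite[Theorem~3.13]{BGS26}. The proof is completed at the end of Section~\ref{sec:extended}.

\begin{theorem}[Characterization of Bessel potential spaces]\label{th:main}
Let $\O\subset\R^n$ be a bounded Lipschitz domain, $s\in(0,1)$ and $p\in(1,\infty)$.
\begin{itemize}
\item[(i)] We have $u\in H^{s,p}_0(\O)$ if and only if $u\in\Hcal^{s,p}(\O)$ and $u/d^s\in L^p(\O)$. For some $C=C(n,s,p,\O)$ and all such $u$,
\[
\|u\|_{H^{s,p}(\R^n)}\leq C\big(\|u/d^s\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}\big).
\]
\item[(ii)] Let $sp>1$. Then $u\in H^{s,p}(\O)$ if and only if $u\in\Hcal^{s,p}(\O)$ and there is a $g\in W^{s-1/p,p}(\partial\O)$ with
\[
\int_{\partial\O}\nu(y)\frac{g(y)-u(\cdot)}{|y-\cdot|^{n+s-1}}\,d\sigma(y)\in L^p(\O;\R^n).
\]
Any such $g$ equals $\Tr u$. For some $C=C(n,s,p,\O)$ and all $u\in H^{s,p}(\O)$,
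\[
\|u-(u)_\O\|_{H^{s,p}(\O)}\leq C\left(\left\|\int_{\partial\O}\nu(y)\frac{\Tr u(y)-u(\cdot)}{|y-\cdot|^{n+s-1}}\,d\sigma(y)\right\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}\right).
\]
\end{itemize}
\end{theorem}

\section{The extended fractional gradient and the Poincar\'e--Wirtinger inequality}\label{sec:extended}

By \eqref{eq:split}, the right-hand side of the last inequality controls $I_\alpha(\one_\O\nabla u)$ on $\O$. The main point is to extend this control to the rest of $\R^n$.

\begin{proposition}[Exterior estimate]\label{prop:exterior}
Let $\mu\in C_c^\infty(\O)$ and $F:=I_\alpha\mu$. Then
\begin{equation}\label{eq:exterior}
|F|\lesssim T(\one_\O F)\quad\text{in $\O^c$.}
\end{equation}
Consequently, if $sp>1$, then
\begin{equation}\label{eq:global}
\|I_\alpha(\one_\O\nabla u)\|_{L^p(\R^n)}\lesssim\|G^s_\O u\|_{L^p(\O)}\quad\text{for all $u\in C^\infty(\overline\O)$.}
\end{equation}
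\end{proposition}

\begin{proof}
The function $F$ is Lipschitz, tends to zero at infinity, and satisfies $LF=\mu$. Choose $\eps$ so small that $\eta:=1-\chi_\eps$ vanishes on $\supp\mu$. For $\lambda>0$, the function
\[
w:=\max\{\eta|F|-\lambda,0\}
\]
is Lipschitz and has compact support. We claim that
\begin{equation}\label{eq:kato}
Lw\lesssim d^{-\alpha}M(\one_\O F)\quad\text{in $\R^n\setminus\partial\O$.}
\end{equation}
If $w(x)=0$, then $Lw(x)\leq0$ and there is nothing to prove. If $w(x)>0$, let $\tau$ be the sign of $F(x)$. For every $y\in\R^n$,
\begin{align*}
w(x)-w(y)&\leq\eta(x)\big(|F(x)|-|F(y)|\big)+\big(\eta(x)-\eta(y)\big)|F(y)|\\
&\leq\tau\eta(x)\big(F(x)-F(y)\big)+|\chi_\eps(x)-\chi_\eps(y)|\,\one_\O(y)|F(y)|.
\end{align*}
The factor $\one_\O(y)$ may be inserted because $\eta(y)=1\geq\eta(x)$ for $y\notin\O$. Now integrate against $a_{n,\alpha}|x-y|^{-n-\alpha}\,dy$. The first term gives $\tau\eta(x)\mu(x)=0$, and the second is bounded by Lemma~\ref{le:cutoff}. This proves \eqref{eq:kato}.

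Since $I_\alpha$ has a positive kernel, \eqref{eq:inverse} and \eqref{eq:kato} give $w=I_\alpha Lw\lesssim T(\one_\O F)$, with a constant independent of $\eps$ and $\lambda$. As $\eta=1$ on $\O^c$, letting $\lambda\to0$ proves \eqref{eq:exterior}.

If $sp>1$, Lemma~\ref{le:T} turns \eqref{eq:exterior} into $\|I_\alpha\mu\|_{L^p(\R^n)}\lesssim\|I_\alpha\mu\|_{L^p(\O)}$. Apply this to $\mu=\chi_\eps\partial_ju$. As $\eps\to0$, the potentials converge pointwise and boundedly to $I_\alpha(\one_\O\partial_ju)$. Fatou's lemma on the left and dominated convergence on the right give \eqref{eq:global}.
\end{proof}

What remains is the known fact that a negative norm of $\nabla u$ controls $u$; cf.~\cite{ShY24}. For completeness, we derive the version we need from Calder\'on's extension formula \cite{Cal61}.

\begin{lemma}[Recovering a function from its gradient]\label{le:recover}
For all $u\in C^\infty(\overline\O)$,
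\[
\|u-(u)_\O\|_{H^{s,p}(\O)}\lesssim\|\one_\O\nabla u\|_{H^{s-1,p}(\R^n)}\lesssim\|I_\alpha(\one_\O\nabla u)\|_{L^p(\R^n)}.
\]
\end{lemma}

\begin{proof}
Put $\mu:=\one_\O\nabla u$. For $\varphi\in C_c^\infty(\R^n)$, we have $\int\mu\varphi\,dx=\int I_\alpha\mu\,L\varphi\,dx$ by \eqref{eq:inverse}, and $\|L\varphi\|_{L^{p'}(\R^n)}\lesssim\|\varphi\|_{H^{\alpha,p'}(\R^n)}$ by Mikhlin's theorem. The second inequality follows by duality.

For the first, we use the cone property of $\O$. It provides finitely many open sets $O_j$ covering $\overline\O$ and functions $\rho_j\in C_c^\infty(\R^n)$ of integral one such that $x-tz\in\O$ whenever $x\in O_j\cap\O$, $z\in\supp\rho_j$ and $t\in[0,1]$. By the fundamental theorem of calculus, $u$ agrees on $O_j\cap\O$ with
\[
U_j(x):=\rho_j*(\one_\O u)(x)+\int_0^1\!\!\int_{\R^n}z\cdot\mu(x-tz)\,\rho_j(z)\,dz\,dt,\qquad x\in\R^n.
\]
The last term is the Fourier multiplier $m_j(\xi)=\int_0^1\widehat{z\rho_j}(t\xi)\,dt$ applied to $\mu$. For every multi-index $\kappa$,
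\[
|\partial^\kappa m_j(\xi)|\leq C_\kappa\int_0^1t^{|\kappa|}(1+t|\xi|)^{-|\kappa|-2}\,dt\leq C'_\kappa(1+|\xi|)^{-1-|\kappa|},
\]
so this multiplier maps $H^{s-1,p}(\R^n)$ to $H^{s,p}(\R^n)$ by Mikhlin's theorem. Gluing the $U_j$ with a smooth partition of unity yields an extension of $u$, and hence
\begin{equation}\label{eq:lower}
\|u\|_{H^{s,p}(\O)}\lesssim\|u\|_{L^p(\O)}+\|\one_\O\nabla u\|_{H^{s-1,p}(\R^n)}.
\end{equation}
It remains to absorb the term $\|u\|_{L^p(\O)}$ when $(u)_\O=0$. If this were impossible, there would be $u_i\in C^\infty(\overline\O)$ with $(u_i)_\O=0$, $\|u_i\|_{L^p(\O)}=1$ and $\one_\O\nabla u_i\to0$ in $H^{s-1,p}(\R^n)$. By \eqref{eq:lower} and (F2), a subsequence would converge in $L^p(\O)$. Its limit would have norm one, mean zero and vanishing gradient, which is impossible on the connected set $\O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
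\textit{Part (i).} This is Proposition~\ref{prop:zero}.

\textit{Part (ii).} If $u\in H^{s,p}(\O)$, then both conditions hold with $g=\Tr u$ by Corollary~\ref{cor:bounded} and (F3).

Conversely, let $u\in\Hcal^{s,p}(\O)$ and $g\in W^{s-1/p,p}(\partial\O)$ satisfy $B(u,g)\in L^p(\O;\R^n)$. By (F3), there is a $v\in H^{s,p}(\O)$ with $\Tr v=g$. Corollary~\ref{cor:bounded} and \eqref{eq:Bdiff} show that $w:=u-v$ satisfies
\[
w\in\Hcal^{s,p}(\O)\quad\text{and}\quad wN=B(v,g)-B(u,g)\in L^p(\O;\R^n).
\]
By Lemma~\ref{le:N}, $|w|/d^s\lesssim|w|+|wN|\in L^p(\O)$, so $w\in H^{s,p}_0(\O)$ by part (i). Hence $u=v+w\in H^{s,p}(\O)$. Since $w$ is a limit of functions in $C_c^\infty(\O)$, its trace vanishes, and $\Tr u=g$.

Finally, for $u\in C^\infty(\overline\O)$, Lemma~\ref{le:recover}, \eqref{eq:global} and \eqref{eq:split} give
\[
\|u-(u)_\O\|_{H^{s,p}(\O)}\lesssim\|I_\alpha(\one_\O\nabla u)\|_{L^p(\R^n)}\lesssim\|G^s_\O u\|_{L^p(\O)}\leq\|Bu\|_{L^p(\O)}+\|D^s_\O u\|_{L^p(\O)}.
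\]
The first and last expressions are continuous on $H^{s,p}(\O)$ by Corollary~\ref{cor:bounded}. The inequality therefore extends to all of $H^{s,p}(\O)$ by density.
\end{proof}

\begin{remark}
a) The second half of the proof of Proposition~\ref{prop:zero} uses no regularity of $\partial\O$. On any bounded open set, the conditions $u\in\Hcal^{s,p}(\O)$ and $u/d^s\in L^p(\O)$ thus imply $\one_\O u\in H^{s,p}(\R^n)$, with the same estimate.

b) For $sp>1$, the operator $G^s_\O=D^s_\O-B$ extends continuously to $H^{s,p}(\O)$, and the last display gives $\|u-(u)_\O\|_{H^{s,p}(\O)}\lesssim\|G^s_\O u\|_{L^p(\O)}$ on that space. This extends \cite[Corollary~4.9\,(ii)]{BGS26} to Lipschitz domains.
\end{remark}

\end{document}
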